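\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\scalar}[1]{\langle #1 \rangle}

\begin{document}

\title[Trapped water waves]{Trapped water waves for several bodies satisfying John's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Trapped modes of the two-dimensional linear problem of waves on deep water are studied for fixed bodies, none of which extends beneath the free surface. By a theorem of John, one such body traps no waves. We prove that three such bodies can trap a wave, and that a symmetric pair cannot, whatever its shape and spacing, if each body is at least a quarter of a wavelength wide. Proofs are based on the Dirichlet problem for the operator $-d^2/dx^2+\nu|D|$ and on an $L^1$ inequality for the stream function.
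\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Consider finitely many fixed bodies which pierce the surface $y=0$ of infinitely deep water. Their \emph{waterlines} are disjoint intervals $[a_j,b_j]$ of this line, and the rest of the line is the \emph{free surface} $F$. The \emph{wetted contour} $S_j$ is a simple arc in $\{y\le0\}$ from $(a_j,0)$ to $(b_j,0)$; it may have flat parts on the waterline. The fluid occupies the region $W$ below the curve $F\cup\bigcup_j S_j$, and $W$ is assumed to be a Lipschitz domain. The \emph{beam} of a body is $b_j-a_j$, and its \emph{draft} is the maximal depth of $S_j$.

Small time-harmonic motions with wavelength $2\pi/\nu$ are described by a velocity potential $\ph$ such that
\[
 \Delta\ph=0 \text{ in } W,\qquad \ph_y=\nu\ph \text{ on } F,\qquad \partial_n\ph=0 \text{ on every } S_j .
\]
A \emph{trapped mode} is a non-zero solution of finite energy. That is, $\nabla\ph\in L^2(W)$, the trace of $\ph$ is in $L^2(F)$, and
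\begin{equation}\label{eq:weak}
 \int_W\nabla\ph\cdot\nabla\zeta=\nu\int_F\ph\zeta
\end{equation}
for all $\zeta\in H^1(W)$ with bounded support. We take $\ph$ to be real. Scattering and radiation problems have at most one solution precisely when there is no trapped mode; see~\cite{KMV}.

A body satisfies \emph{John's condition} if it lies directly below its waterline:
\[
 S_j\subseteq[a_j,b_j]\times(-\infty,0].
\]
John~\cite{J} proved in 1950 that a single body with this property has no trapped modes; see~\cite{SU} for an extension. His argument controls the two unbounded components of $F$, but not the pools between bodies. This article concerns the question it leaves open: does John's condition imply uniqueness when there are several bodies?

The first example of a trapped mode is due to McIver~\cite{M}. It involves two bodies which violate John's condition. For symmetric pairs which satisfy the condition, with the pool $(-a,a)$ between them, Linton and Kuznetsov~\cite{LK} excluded odd modes when $\nu a\in[0,\frac\pi2]$ modulo $\pi$, and even modes when $\nu a\in[\frac\pi2,\pi]$ modulo $\pi$. These bands alternate, so they do not give uniqueness on any interval of frequencies. Kuznetsov, McIver and Linton~\cite{KML} studied thin vertical barriers. They proved uniqueness for two barriers, excluded symmetric modes for three, and found numerical evidence of trapped modes for four. We know of no proof that fixed bodies satisfying John's condition can trap a wave, and of no uniqueness theorem covering all high frequencies for general symmetric pairs.

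Our first result answers the above question in the negative.

\begin{theorem}\label{th:three}
For every $\nu>0$ and $\eps>0$ there are three bodies which satisfy John's condition and support a trapped mode. The configuration is symmetric about the $y$-axis and the mode is even in $x$. Each wetted contour is the graph of a $C^\infty$ function, each beam exceeds $1/\eps$, and each draft is less than $\eps$.
\end{theorem}

The second result shows that two bodies would not do in this statement.

\begin{theorem}\label{th:two}
Suppose that two bodies satisfy John's condition, are mirror images of each other, and have waterlines $[a,b]$ and $[-b,-a]$, where $0<a<b$. If
\begin{equation}\label{eq:beam}
 \nu(b-a)\ge\frac\pi2 ,
\end{equation}
then there is no trapped mode.
\end{theorem}

Neither the spacing nor the shape of the bodies enters~\eqref{eq:beam}. Since a mode next to a rigid wall extends by even reflection, we also obtain the following result.

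\begin{corollary}
A body which satisfies John's condition, placed at any positive distance from an infinitely deep vertical wall, traps no wave whose length is at most four times its beam.
\end{corollary}

\begin{remark}
Among symmetric configurations which satisfy John's condition and have all beams at least a quarter of a wavelength, the least number of bodies that can trap a wave is therefore exactly three. We do not settle the two-body problem completely. Non-symmetric pairs, and symmetric pairs with $\nu(b-a)<\frac\pi2$, remain open.
\end{remark}

We now describe the proofs. Let $\Lambda=|D|$ be the Fourier multiplier with symbol $|\xi|$, and put
\[
 A=\Lambda(\Lambda+\nu)=-\frac{d^2}{dx^2}+\nu\Lambda .
\]
If $u\in H^2(\R)$ has compact support, then the harmonic extension of $(\Lambda+\nu)u$ satisfies the free surface condition off the support of $u$, and its normal derivative is $Au$. Up to sign, $A$ generates the sum of a Brownian motion and a Cauchy process, so it obeys the maximum principle. In Section~\ref{sec:dock} we use this to show that a long flat plate (a \emph{dock}) behaves like an infinite rigid lid, and that absence of radiation amounts to one linear constraint. In Section~\ref{sec:opening} we study one opening in the lid, and we add two small sources that are later used to meet the constraint. These sources are finally hidden inside the bodies by choosing the wetted contours to be streamlines, as in the inverse procedure of~\cite{M}.

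For Theorem~\ref{th:two} we subtract from the stream function, beneath the pool, its surface value multiplied by $e^{\nu y}$. This removes the oscillating part and leaves an equation with a positive structure. In Section~\ref{sec:stream} we combine this equation with John's identity by the method of Kato's inequality~\cite{K}. Auxiliary facts are gathered in Section~\ref{sec:pre}, and the theorems are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

Integrals in $y$ are taken over $(-\infty,0)$. We fix a smooth non-increasing function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and we write $\chi_r(z)=\chi(|z|/r)$ for $z=(x,y)$. We also put $D_r=\{r/2<|z|<2r,\ y<0\}$.

The first two lemmas concern a finite energy solution $\ph$ of~\eqref{eq:weak} for bodies satisfying John's condition. The identities in part~(d) are due to John~\cite{J}.

\begin{lemma}\label{l:basic}
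\begin{enumerate}
\item[(a)] The function $\ph$ is smooth up to $F$, and its trace on each bounded component of $F$ belongs to $H^1$ of that component.
\item[(b)] There is a function $\psi$ on $\{y<0\}$ with $\nabla\psi\in L^2$, such that $\psi_y=\ph_x$ and $\psi_x=-\ph_y$ in $W$, and $\psi$ is constant on each body, wetted contour included. Its trace on $y=0$ is continuous, with derivative $-\nu\ph\ind_F$.
\item[(c)] As $r\to\infty$, we have $r^{-1}\|\ph\|_{L^2(D_r)}\to0$ and $\ph(0,-r)\to0$.
\item[(d)] On the unbounded components of $F$,
\begin{equation}\label{eq:john}
 \ph(x,0)=\int\ph_y(x,y)e^{\nu y}\,dy,\qquad \psi(x,0)=\nu\int\psi(x,y)e^{\nu y}\,dy .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Smoothness up to a flat boundary with a Robin condition is classical. By a theorem of Ne\v{c}as~\cite[Theorem~4.24]{McL}, an $H^1$ function on a bounded Lipschitz domain, whose Laplacian and normal derivative are square integrable, has its trace in $H^1$ of the boundary. Applying this to $\chi_r\ph$ gives~(a).

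The domain $W$ is simply connected, so $\ph$ has a harmonic conjugate $\psi$. For $\zeta\in C_c^\infty(\R^2)$,
\begin{equation}\label{eq:stokes}
 \int_W\nabla\ph\cdot\nabla\zeta=\int_W(\psi_y\zeta_x-\psi_x\zeta_y)=\int_{\partial W}\psi\,d\zeta ,
\end{equation}
where $\partial W$ is oriented from left to right. By~\eqref{eq:weak}, the tangential derivative of $\psi$ on $\partial W$ is $-\nu\ph\ind_F$. We extend $\psi$ into each body by its constant value on $S_j$, and (b) follows.

For large $r$ the Poincar\'e inequality gives
\[
 r^{-2}\int_{D_r}\ph^2\le C\int_{D_r}|\nabla\ph|^2+Cr^{-1}\int_F\ph^2 .
\]
The right-hand side tends to zero. Together with the mean value property, this proves~(c).

Finally, let $w(x)=\int\ph(x,y)e^{\nu y}dy$ on an unbounded component of $F$. Testing~\eqref{eq:weak} with functions $\eta(x)e^{\nu y}$ shows that $w''+\nu^2w=0$. Since $w'$ is square integrable, $w=0$. Integration by parts in $y$ turns the equations $w=0$ and $w'=0$ into~\eqref{eq:john}.
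\end{proof}

\begin{lemma}\label{l:line}
Let $b$ be the right endpoint of the rightmost waterline. If $\psi(b,y)=\psi(b,0)$ for almost all $y<0$, then $\ph=0$.
\end{lemma}

\begin{proof}
Let $Q=(b,\infty)\times(-\infty,0)$. The calculation~\eqref{eq:stokes} in $Q$ shows that $\int_Q\nabla\ph\cdot\nabla\zeta=\nu\int_b^\infty\ph\zeta\,dx$. By density, we may take $\zeta=\chi_r\ph$. We let $r\to\infty$, and use Lemma~\ref{l:basic}(c), then~\eqref{eq:john} and the Cauchy--Schwarz inequality:
\[
 \int_Q|\nabla\ph|^2=\nu\int_b^\infty\ph(x,0)^2\,dx\le\frac12\int_Q\ph_y^2 .
\]
Thus $\ph$ is constant in $Q$, the constant is zero, and $\ph=0$ in $W$ by analyticity.
\end{proof}

For $v\in L^2(\R)$ we denote by $v(x,y)$ its Poisson extension to $y<0$, so that $v_y(\cdot,0)=\Lambda v$. Recall that
\begin{equation}\label{eq:form}
 \scalar{v,\Lambda v}=\frac1{2\pi}\iint\frac{(v(x)-v(s))^2}{(x-s)^2}\,dx\,ds .
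\end{equation}

\begin{lemma}\label{l:max}
Let $J$ be a bounded open interval, $v\in H^1(\R)$ and $k\ge0$. If $Av\le0$ weakly in $J$ and $v\le k$ outside $J$, then $v\le k$ everywhere.
\end{lemma}

\begin{proof}
Test the inequality with $(v-k)_+\in H_0^1(J)$. By~\eqref{eq:form}, the term which contains $\Lambda$ is non-negative. Hence the derivative of $(v-k)_+$ vanishes.
\end{proof}

\begin{lemma}\label{l:interior}
Suppose that $v\in L^2(\R)$, $r\ge1$, and $Av=0$ in the sense of distributions in $(x_0-2r,x_0+2r)$. Then $\rho=\nu v+v_y$ extends to a harmonic function, even in $y$, in the disc of radius $2r$ about $(x_0,0)$. In the concentric disc of radius $r$,
\[
 |\rho|+r|\nabla\rho|\le \frac{C(\nu)}{r}\,\sup_{y\le0}\int_{x_0-2r}^{x_0+2r}|v(x,y)|\,dx .
\]
\end{lemma}

\begin{proof}
After mollification in $x$, we may assume that $v$ is smooth up to the boundary. Since $\rho_y(\cdot,0)=Av$, the reflection principle applies. Let $\kappa$ be a smooth radial probability density supported in a disc of radius $r/2$, obtained by dilating a fixed one. The mean value property gives
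\[
 \rho(z)=\int_{y'<0}(\nu v+v_y)(z')\,\bigl(\kappa(z'-z)+\kappa(\bar z'-z)\bigr)\,dz' .
\]
Integrate the term with $v_y$ by parts, and use $|\nabla^k\kappa|\le Cr^{-2-k}$. This bounds $\rho$, and differentiation in $z$ bounds $\nabla\rho$.
\end{proof}

\section{Estimates for a long dock}\label{sec:dock}

In this section $\nu>0$ and $M\ge4$ are fixed, $R$ is large, and $J=(-2R,2R)$. Constants $C,c>0$ depend only on $\nu$ and $M$. For a compactly supported $f\in L^2(\R)$ put
\[
 Uf(x,y)=-\frac1{2\pi}\int\log\bigl((x-s)^2+y^2\bigr)f(s)\,ds,\qquad Lf=Uf(\cdot,0).
\]
The function $Uf$ is harmonic in $y<0$, with normal derivative $f$. If $\int f=0$, then $Uf$ is the Poisson extension of $Lf=\Lambda^{-1}f\in L^2(\R)$.

For $g\in L^2(J)$, the Lax--Milgram lemma gives a unique $u\in H_0^1(J)$, extended by zero, such that $Au=g$ in $J$. We have $u''=\nu\Lambda u-g\in L^2(J)$. Hence there is $P\in L^2(J)$, also extended by zero, with
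\begin{equation}\label{eq:P}
 u'(-2R)-u'(2R)=\int_JPg\qquad\text{for all } g\in L^2(J).
\end{equation}
By symmetry $P$ is even, and by Lemma~\ref{l:max} it is non-negative. Taking $u=4R^2-x^2$ in $J$ shows that $P\ne0$, and taking $u\in C_c^\infty(J)$ shows that $AP=0$ in $J$.

\begin{lemma}\label{l:P}
For large $R$, the function $P$ is continuous and positive on $[R-M,R+M]$, and $|P(R+s)/P(R)-1|\le C/R$ for $|s|\le M$.
\end{lemma}

\begin{proof}
Let $\mu=\|P\|_1/R$ and $\rho=\nu P+P_y$. Apply Lemma~\ref{l:interior} with $x_0=R$ and $r=R/2$, and differentiate the Poisson integral where $y\le-R/4$. This gives $|\nabla\rho|\le C\mu/R$ throughout the half-strip $|x-R|\le R/4$, $y\le0$. Since
\[
 P(x,y)=\int_{-\infty}^0\rho(x,y+s)e^{\nu s}\,ds ,
\]
in the same half-strip we have
\begin{equation}\label{eq:Pest}
 |P_x|+|\nu P-\rho|\le C\mu/R .
\end{equation}
Thus $\rho+C\mu/R$ is harmonic and non-negative in the disc of radius $R/4$ about $(R,0)$. The Poisson formula gives $P(R,-R/8)\ge c\mu$. By Harnack's inequality and~\eqref{eq:Pest}, $P(R,0)\ge c\mu$ for large $R$, with a smaller $c$. The bound on $P_x$ completes the proof.
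\end{proof}

For $f\in L^2(-M,M)$ define
\[
 \tilde f(x)=f(x-R)+f(-x-R),\qquad p(f)=\int\frac{P(R+s)}{P(R)}\,f(s)\,ds .
\]
Let $u_f\in H_0^1(J)$ solve $Au_f=\tilde f$ in $J$, and let $\Phi_f$ be the Poisson extension of $(\nu+\Lambda)u_f$. Both functions are even in $x$. By Lemma~\ref{l:P},
\begin{equation}\label{eq:p}
 \Bigl|p(f)-\int f\Bigr|\le\frac CR\,\|f\|_2 .
\end{equation}

\begin{lemma}\label{l:dock}
Suppose that $p(f)=0$. Then $\Phi_f(\cdot,0)\in H^1(\R)$, and on the line $y=0$,
\begin{equation}\label{eq:bc}
 \partial_y\Phi_f=\tilde f\text{ in }J,\qquad \partial_y\Phi_f=\nu\Phi_f\text{ outside }J .
\end{equation}
Furthermore, with $K=[-M,M]\times[-1,0]$,
\begin{equation}\label{eq:approx}
 \|\Phi_f(R+\cdot,\cdot)-Uf\|_{C^1(K)}\le CR^{-1/4}\|f\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:P} and evenness, $u_f'(\pm2R)=0$, so $u_f\in H^2(\R)$. The normal derivative of $\Phi_f$ is $Au_f$. Outside $J$ it equals $\nu\Lambda u_f=\nu\Phi_f$. This proves the first assertion.

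For any $f\in L^2(-M,M)$, the function $\rho_f=\Phi_f(R+\cdot,\cdot)-Uf$ has zero normal derivative on $(-R,R)$, so it extends by reflection to a harmonic function in the disc of radius $R$. Now assume that $p(f)=0$ and $\|f\|_2=1$, and write
\[
 f=f_0+\beta f_1,\qquad f_1=\tfrac12\ind_{(-1,1)},\qquad \beta=\int f .
\]
Then $\int f_0=0$, and $|\beta|\le C/R$ by~\eqref{eq:p}. We estimate the two parts separately.

Let $u=u_{f_1}$ and $\mathcal E=\|u'\|_2^2+\nu\scalar{u,\Lambda u}$. By~\eqref{eq:form}, $\|u\|_2^2\le CR\mathcal E$. Therefore
\[
 \mathcal E=\int\tilde f_1u\le2\|u\|_\infty\le2\|u\|_2^{1/2}\|u'\|_2^{1/2}\le CR^{1/4}\mathcal E^{1/2}.
\]
It follows that $\mathcal E\le CR^{1/2}$, and so $\|\Phi_{f_1}(\cdot,y)\|_2\le CR^{3/4}$ for all $y\le0$. Interior estimates in the disc of radius $4M$ give $\|\rho_{f_1}\|_{C^1(K)}\le CR^{3/4}$.

Next, let $v\in H^2(\R)$ have Fourier transform $\hat f_0(\xi)/(\xi^2+\nu|\xi|)$. Then $Av=f_0$ and $(\nu+\Lambda)v=Lf_0$. The function $v$ is the convolution of the compactly supported primitive of $f_0$ with the kernel
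\[
 -\frac1\pi\int_0^\infty\frac{\sin\xi x}{\xi+\nu}\,d\xi .
\]
Integration by parts bounds this kernel by $2/(\pi\nu|x|)$. Hence $|v(x)|\le C/|x|$ for $|x|\ge2M$. The function
\[
 e(x)=u_{f_0}(x)-v(x-R)-v(-x-R)
\]
satisfies $Ae=0$ in $J$, and $|e|\le C/R$ outside $J$. By Lemma~\ref{l:max}, $|e|\le C/R$ everywhere. We have
\[
 \rho_{f_0}(x,y)=(\nu e+e_y)(R+x,y)+Uf_0(-x-2R,y).
\]
The first term is $O(1/R)$ in $C^1(K)$ by Lemma~\ref{l:interior} with $r=2M$. So is the second, because $\int f_0=0$. Adding the bounds for $\rho_{f_0}$ and $\beta\rho_{f_1}$, we obtain~\eqref{eq:approx}.
\end{proof}

\section{Oscillations in a single opening}\label{sec:opening}

Let $I=(-1,1)$. Followed by restriction to $I$, the operator $L$ is compact and self-adjoint on $L^2(I)$, and it preserves parity. It describes sloshing in an opening of a rigid lid, a problem studied in~\cite{D,HTW}. We prove the few facts that we need.

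\begin{lemma}\label{l:spectrum}
\begin{enumerate}
\item[(a)] The largest eigenvalue $1/\nu_0$ of $L$ on odd functions is simple, and $0<\nu_0\le 2\pi/3$. It has a normalised eigenfunction $q_0$ such that $(Lq_0)'(s)<0$ for $|s|>1$.
\item[(b)] If $q\in L^2(I)$ is even and $\int q=0$, then $\nu_0\scalar{q,Lq}\le\frac23\|q\|_2^2$.
\item[(c)] There is an even $q_1\in L^2(I)$ such that $\int q_1=1$ and $q_1-\nu_0Lq_1$ is constant on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
On odd functions, $L$ acts in $L^2(0,1)$ with the positive kernel $\frac1\pi\log\frac{x+s}{|x-s|}$. Its largest eigenvalue is thus positive and simple, and we can choose $q_0>0$ on $(0,1)$. For $|s|>1$,
\[
 (Lq_0)'(s)=-\frac1\pi\int_0^1\frac{2xq_0(x)}{s^2-x^2}\,dx<0 .
\]
Furthermore,
\[
 \int_I\int_I xs\log|x-s|\,dx\,ds=2\int_0^2\Bigl(\frac23-t+\frac{t^3}6\Bigr)\log t\,dt=-1 .
\]
Hence the trial function $q(x)=x$ gives $1/\nu_0\ge3/(2\pi)$.

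In part~(b), the primitive $Q(x)=\int_{-1}^xq$ vanishes at $-1$, $0$ and $1$, so $\|Q\|_2\le\|q\|_2/\pi$. Thus
\[
 \scalar{q,Lq}=\scalar{Q,\Lambda Q}\le\|Q\|_2\|q\|_2\le\|q\|_2^2/\pi .
\]
By~(b), the form $\|q\|_2^2-\nu_0\scalar{q,Lq}$ attains its minimum over even functions with $\int q=1$. The minimiser satisfies~(c).
\end{proof}

Since $(Lq_1)'(s)\sim-1/(\pi s)$ as $s\to\infty$, we can fix $s_0\ge2$ such that $(Lq_1)'(s)<0$ for $s\ge s_0$. Fix also a non-zero, non-negative $\eta\in C_c^\infty(s_0,s_0+1)$, and put $\eta_\pm(x)=\eta(\pm x)$ and $M=s_0+2$.

With an element $\mathbf q=(q,t_+,t_-)$ of $X=L^2(I)\times\R^2$ we associate the function
\begin{equation}\label{eq:f}
 f=q+t_+\eta_+'+t_-\eta_-'\in L^2(-M,M).
\end{equation}
Define $T_\nu:X\to X$ by
\[
 T_\nu\mathbf q=\Bigl(q-\nu Lf|_I,\ \int f,\ \scalar{q,q_0}\Bigr).
\]

\begin{lemma}\label{l:limit}
For $\nu$ near $\nu_0$ the operator $T_\nu$ is invertible. The solution $\mathbf q_\nu$ of $T_\nu\mathbf q=(0,0,1)$ tends to $(q_0,0,0)$ as $\nu\to\nu_0$. If $\nu<\nu_0$, its components $t_+$ and $t_-$ are positive.
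\end{lemma}

\begin{proof}
The operator $T_\nu$ is a compact perturbation of the identity, and it is continuous in $\nu$. For invertibility it therefore suffices to show that $T_{\nu_0}$ is injective.

Let $T_{\nu_0}\mathbf q=0$. Write $t_\pm=\tau\pm\sigma$, and let $q^o$ and $q^e$ be the odd and even parts of $q$. Then $\int q^e=0$, and on $I$,
\[
 q^o-\nu_0Lq^o=\nu_0\tau L(\eta_++\eta_-)',\qquad q^e-\nu_0Lq^e=\nu_0\sigma L(\eta_+-\eta_-)' .
\]
Pairing the first equation with $q_0$ gives $\tau\kappa_0=0$, where
\[
 \kappa_0=-\int(\eta_++\eta_-)(Lq_0)'>0 .
\]
So $\tau=0$ and $q^o$ is a multiple of $q_0$. As $\scalar{q,q_0}=0$, we get $q^o=0$. Pairing the second equation with $q_1$ gives $\sigma\int\eta\,(Lq_1)'=0$, so $\sigma=0$. Now $q^e=0$ by Lemma~\ref{l:spectrum}(b).

Since $T_{\nu_0}(q_0,0,0)=(0,0,1)$, the convergence follows. The equation for $\mathbf q_\nu$ is invariant under $(q,t_+,t_-)\mapsto(-q(-\cdot),t_-,t_+)$, so $t_+=t_-$. Pairing its first component with $q_0$ yields $1=\nu/\nu_0+\nu\kappa_0t_+$. Hence $t_+>0$ when $\nu<\nu_0$.
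\end{proof}

\section{Estimates of the stream function}\label{sec:stream}

In this section the bodies are as in Theorem~\ref{th:two}, and $\ph$ is a finite energy solution which is even or odd in $x$. We work in the quadrant $\Omega=\{x>0,\ y<0\}$.

If $\ph$ is even, then $\psi$ is constant on the $y$-axis, and we choose this constant to be zero. Let $c$ be the value of $\psi$ on the right-hand body, and put
\[
 \gamma(x)=\psi(x,0)-c,\qquad g(x,y)=\psi(x,y)-c-\ind_{(0,a)}(x)\gamma(x)e^{\nu y}.
\]
By Lemma~\ref{l:basic}, $\gamma\in H^2(0,a)$ and $\gamma(a)=0$. Hence $\nabla g\in L^2(\Omega)$. The function $g$ vanishes on the body and on $(0,b)\times\{0\}$. Changing the sign of $\ph$ if necessary, we assume that $\gamma'(a-)\ge0$.

On $(0,a)$ we have $\gamma''=-\nu\ph_x=-\nu\psi_y$. Therefore the flux $j(x)=-g_y(x,0)$ satisfies
\begin{equation}\label{eq:j}
 \nu j=\gamma''+\nu^2\gamma\in L^2(0,a).
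\end{equation}

Finally, let $x_1=b-\pi/(2\nu)$. By~\eqref{eq:beam}, $x_1\ge a$. Define
\[
 m(x,y)=1-t(x)e^{\nu y},\qquad
 t(x)=\begin{cases}0&\text{if }x\le x_1,\\ \cos(\nu(b-x))&\text{if }x_1\le x\le b,\\ 1&\text{if }x\ge b.\end{cases}
\]
Then $0\le m\le1$, $m=1$ for $x\le a$, and $m(x,0)=0$ for $x\ge b$.

\begin{lemma}\label{l:kato}
With $g_+=\max(g,0)$,
\[
 \limsup_{r\to\infty}\int_\Omega\nabla g_+\cdot\nabla(m\chi_r)\le0 .
\]
\end{lemma}

\begin{proof}
Let $v\in H^1(\Omega)$ have bounded support and vanish on the body and on the line $y=0$. We use harmonicity of $\psi$ in $W$, integrate the term $\gamma e^{\nu y}$ by parts, and apply~\eqref{eq:j}. This gives
\begin{equation}\label{eq:g}
\begin{aligned}
 \int_\Omega\nabla g\cdot\nabla v&=\nu\int_0^aj(x)\int v(x,y)e^{\nu y}\,dy\,dx\\
 &\qquad-\gamma'(a-)\int v(a,y)e^{\nu y}\,dy-\int g_x(0,y)v(0,y)\,dy .
\end{aligned}
\end{equation}
Let $r>b$ and $H_\delta(s)=\min(s_+/\delta,1)$. The function $v=m\chi_rH_\delta(g)$ is admissible, because $g$ vanishes on the body and on $(0,b)\times\{0\}$, while $m$ vanishes on the rest of the surface. Since $0\le v\le1$, the first term on the right-hand side of~\eqref{eq:g} is at most $\int_0^aj_+$. The second term is non-positive. The left-hand side equals
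\[
 \int_\Omega H_\delta(g)\nabla g\cdot\nabla(m\chi_r)+\frac1\delta\int_{\{0<g<\delta\}}m\chi_r|\nabla g|^2 .
\]
If $x\in(0,a)$ and $j(x)>0$, then $g(x,\cdot)$ increases from $0$ with slope $j(x)$ as one moves down from the surface. Hence
\[
 \liminf_{\delta\to0^+}\frac1\delta\int_{\{y\,:\,0<g(x,y)<\delta\}}\chi_r\,g_y^2\,dy\ge j(x).
\]
We let $\delta\to0^+$, apply Fatou's lemma, and cancel the finite quantity $\int_0^aj_+$. The result is
\begin{equation}\label{eq:axis}
 \int_\Omega\nabla g_+\cdot\nabla(m\chi_r)\le-\int_{\{y\,:\,g(0,y)>0\}}g_x(0,y)\chi_r(0,y)\,dy .
\end{equation}

If $\ph$ is odd, then $g_x(0,y)=0$. If $\ph$ is even, then $g(0,y)=-c(1-e^{\nu y})$. For $c\ge0$ the region of integration is empty, and for $c<0$ it is the whole half-line. In the last case we use $g_x(0,y)=-\ph_y(0,y)+\nu\ph(0,0)e^{\nu y}$ to write the right-hand side of~\eqref{eq:axis} as
\[
 \ph(0,0)\Bigl(1-\nu\int\chi_r(0,y)e^{\nu y}\,dy\Bigr)-\int\ph(0,y)\,\partial_y\chi_r(0,y)\,dy .
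\]
This tends to zero by Lemma~\ref{l:basic}(c).
\end{proof}

\begin{lemma}\label{l:zero}
We have $g(b,y)=0$ for almost all $y<0$.
\end{lemma}

\begin{proof}
Let $E(x)=\int g_+(x,y)e^{\nu y}dy$. This is a non-negative function in $H^1_{\mathrm{loc}}$, and
\[
 \int\partial_yg_+(x,y)e^{\nu y}\,dy=g_+(x,0)-\nu E(x).
\]
By~\eqref{eq:john}, $g(x,0)=\nu\int g(x,y)e^{\nu y}dy$ for $x>b$, and by continuity also for $x=b$. Hence
\begin{equation}\label{eq:jensen}
 \nu E(x)-g_+(x,0)\ge0\qquad\text{for }x\ge b .
\end{equation}

The integral $\int_\Omega m\nabla g_+\cdot\nabla\chi_r$ tends to zero, because $\|\nabla\chi_r\|_2$ is bounded and $\|\nabla g\|_{L^2(\Omega\cap D_r)}\to0$. Furthermore, $|\nabla m|\le Ce^{\nu y}$, and the $L^2(\Omega)$ norm of $(\chi_r(x,y)-\chi_r(x,0))e^{\nu y}$ is $O(r^{-1/2})$. Up to an error which tends to zero, the integral in Lemma~\ref{l:kato} therefore equals
\begin{align*}
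 \int_\Omega\chi_r(x,0)\nabla g_+\cdot\nabla m
 &=\int_{x_1}^b(\nu^2tE-t'E')\,dx+\nu\int_b^\infty\chi_r(x,0)\bigl(\nu E(x)-g_+(x,0)\bigr)dx\\
 &=\nu E(x_1)+\nu\int_b^\infty\chi_r(x,0)\bigl(\nu E(x)-g_+(x,0)\bigr)dx .
\end{align*}
Here we used $t''+\nu^2t=0$ on $(x_1,b)$, $t'(x_1+)=\nu$ and $t'(b)=0$.

Both terms are non-negative. By Lemma~\ref{l:kato} and continuity, equality holds in~\eqref{eq:jensen} for every $x\ge b$. As $g(b,0)=0$, we get $E(b)=0$, that is, $g(b,\cdot)\le0$ almost everywhere. But $\int g(b,y)e^{\nu y}dy=0$, and the lemma follows.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:three}]
If $\ph$ is a trapped mode with parameter $\nu$, then $\ph(kx,ky)$ is a trapped mode with parameter $k\nu$ for the dilated bodies. It is thus enough to construct examples with $\nu\in(\nu_0/2,\nu_0)$, arbitrarily small drafts and arbitrarily large beams.

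\smallskip
\emph{Choice of $\nu$.} By Lemma~\ref{l:spectrum}(a), there is $\theta>0$ such that, for every sufficiently small $d\in(0,1)$,
\[
 \partial_xUq_0<-\theta\quad\text{on the set } K_d=\{s_0\le|x|\le s_0+1,\ -d\le y\le0\}.
\]
Fix such a $d$. The map $\mathbf q\mapsto Uf$ defined through~\eqref{eq:f} is bounded from $X$ to $C^1(K_d)$. By Lemma~\ref{l:limit}, we can fix $\nu<\nu_0$ so close to $\nu_0$ that $\mathbf q_\nu$ satisfies
\begin{equation}\label{eq:open}
 \partial_xUf<-\theta\text{ on }K_d,\qquad 0<t_\pm\max\eta<\theta d .
\end{equation}

\smallskip
\emph{The potential.} For large $R$ let $\Pi f=f-p(f)f_1/p(f_1)$, where $f_1=\frac12\ind_I$. Then $p(\Pi f)=0$. Put
\[
 E_Rf=\Phi_{\Pi f}(R+\cdot,\cdot)-U\Pi f .
\]
By~\eqref{eq:p} and Lemma~\ref{l:dock}, the norm of $E_R:L^2(-M,M)\to C^1(K)$ is $O(R^{-1/4})$. Consequently the operator
\[
 T_{\nu,R}\,\mathbf q=\Bigl(q-\nu\bigl(Lf+E_Rf(\cdot,0)\bigr)\big|_I,\ p(f),\ \scalar{q,q_0}\Bigr)
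\]
converges to $T_\nu$ in norm as $R\to\infty$. For large $R$ the equation $T_{\nu,R}\,\mathbf q=(0,0,1)$ has a solution, and this solution converges to $\mathbf q_\nu$.

Let $f$ correspond to this solution, and put $\ph=\Phi_f$. Then $p(f)=0$, so $\Pi f=f$, and the first component of the equation reads
\[
 q(x)=\nu\ph(R+x,0)\qquad\text{for }x\in I .
\]
Choose the waterlines to be
\[
 [-2R,-R-1],\qquad[-R+1,R-1],\qquad[R+1,2R].
\]
By~\eqref{eq:bc} and evenness, $\ph_y=\nu\ph$ on the whole free surface. The trace of $\ph$ is in $H^1(\R)$, so $\ph$ has finite energy. Also $\ph\ne0$, because $\scalar{q,q_0}=1$. For large $R$, \eqref{eq:approx} and~\eqref{eq:open} give
\begin{equation}\label{eq:final}
 \ph_x(R+x,y)<-\theta\text{ for }(x,y)\in K_d,\qquad 0<t_\pm\max\eta<\theta d .
\end{equation}

\smallskip
\emph{The bodies.} Let $\psi$ be the harmonic conjugate of $\ph$ in $y<0$. On the line $y=0$ we have $\psi_x=-\ph_y\in L^2(\R)$. By~\eqref{eq:bc}, on each waterline $\psi$ equals a constant $c_j$, except on the supports of $\eta_\pm(\cdot-R)$ and their mirror images. For $s_0\le\pm x\le s_0+1$,
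\[
 \psi(R+x,0)=c_j-t_\pm\eta_\pm(x),
\]
where $c_j$ is the constant for the waterline containing $R+x$.

Near these points $\psi$ is smooth up to the boundary, and $\psi_y=\ph_x<-\theta$ down to depth $d$. By~\eqref{eq:final}, there is a unique $h(R+x)\in[0,d)$ such that
\[
 \psi\bigl(R+x,-h(R+x)\bigr)=c_j .
\]
By the implicit function theorem $h$ is smooth, and it vanishes wherever $\eta_\pm(x)=0$. Extend $h$ by zero to the rest of $[0,\infty)$, and then evenly to $\R$.

Let $W=\{y<-h(x)\}$, and let $S_j$ be the part of $\partial W$ over the $j$-th waterline. These three bodies satisfy John's condition. Their drafts are less than $d$, and their beams are at least $R-1$. The trace of $\psi$ on $\partial W$ is continuous, it is constant on each $S_j$, and its derivative on $F$ is $-\nu\ph$. By~\eqref{eq:stokes} and density, $\ph$ satisfies~\eqref{eq:weak}. Hence $\ph$ is a trapped mode.
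\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
The even and odd parts of a finite energy solution are again finite energy solutions, so we may assume that $\ph$ is even or odd. By Lemma~\ref{l:zero}, $\psi(b,y)=c=\psi(b,0)$ for almost all $y<0$. Lemma~\ref{l:line} now gives $\ph=0$.
\end{proof}

\begin{remark}
Condition~\eqref{eq:beam} is used only to fit the quarter period of the cosine in $t(x)$ between the pool and the outer free surface. We do not know whether it is necessary.
\end{remark}

\begin{thebibliography}{00}

\bibitem{D}
A.~M.~J.~Davis,
\emph{Waves in the presence of an infinite dock with gap}.
J. Inst. Math. Appl. 6 (1970): 141--156.

\bibitem{HTW}
P.~Henrici, B.~A.~Troesch, L.~Wuytack,
\emph{Sloshing frequencies for a half-space with circular or strip-like aperture}.
Z. Angew. Math. Phys. 21 (1970): 285--318.

\bibitem{J}
F.~John,
\emph{On the motion of floating bodies II}.
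Comm. Pure Appl. Math. 3 (1950): 45--101.

\bibitem{K}
T.~Kato,
\emph{Schr\"odinger operators with singular potentials}.
Israel J. Math. 13 (1972): 135--148.

\bibitem{KMV}
N.~Kuznetsov, V.~Maz'ya, B.~Vainberg,
\emph{Linear Water Waves: A Mathematical Approach}.
Cambridge University Press, Cambridge, 2002.

\bibitem{KML}
N.~Kuznetsov, P.~McIver, C.~M.~Linton,
\emph{On uniqueness and trapped modes in the water-wave problem for vertical barriers}.
Wave Motion 33 (2001): 283--307.

\bibitem{LK}
C.~M.~Linton, N.~G.~Kuznetsov,
\emph{Non-uniqueness in two-dimensional water wave problems: numerical evidence and geometrical restrictions}.
Proc. R. Soc. Lond. A 453 (1997): 2437--2460.

\bibitem{M}
M.~McIver,
\emph{An example of non-uniqueness in the two-dimensional linear water wave problem}.
J. Fluid Mech. 315 (1996): 257--266.

\bibitem{McL}
W.~McLean,
\emph{Strongly Elliptic Systems and Boundary Integral Equations}.
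Cambridge University Press, Cambridge, 2000.

\bibitem{SU}
M.~J.~Simon, F.~Ursell,
\emph{Uniqueness in linearized two-dimensional water-wave problems}.
J. Fluid Mech. 148 (1984): 137--154.

\end{thebibliography}
\end{document}
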